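# Optimal Power Scaling for Atom Trap Arrays Based on Microfabricated Optical Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many optical dipole traps of prescribed vibrational frequencies a given laser power $P$ can support. In planar tweezer arrays the number of traps grows as $N\propto P$, and in three-dimensional lattices and Talbot arrays as $N\propto P^{3/2}$. Both laws can be surpassed by letting the weak field of a microoptical element interfere with one strong beam that runs through all sites. This gives $N\propto P^{6/5}$ in a plane and $N\propto P^{8/5}$ in three dimensions. We prove that no propagating light field of the same wavelength reaches a larger exponent. The gain is paid for with a higher intensity at the atoms, and we obtain the optimal trade-off between the two.

## I. Introduction

Arrays of optical dipole traps have become a leading platform for quantum information processing with neutral atoms. Birkl, Buchkremer, Dumke, and Ertmer proposed to generate them with microfabricated optical elements and calculated the power required per lenslet [1]. Microlens arrays now provide thousands of traps [2], and a single metasurface has produced 18,225 traps holding 11,000 atoms [3]. The size of these arrays is limited largely by laser power.

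In **planar** tweezer arrays every trap receives its own share of the light, so that $N\propto P$. Folded lattices use each beam for many sites [4]. Their confinement normal to the plane, however, comes from a light sheet and weakens as the array is enlarged. In **three-dimensional** lattices [5,6] and in the Talbot lattice behind a microlens array [7], the light passes through many layers, which gives $N\propto P^{3/2}$. Recent reviews present these laws as the state of the art [8,9]. **Physical limits** have been derived for the stiffness of a single trap [10] and for the efficiency of phase-only holograms [11]. To our knowledge, it has not been determined how fast $N$ can grow for arbitrary light fields.

In this paper we answer this question for both geometries. The optimal arrays use the amplification of a weak field by a strong reference wave. This effect is familiar from holography [12] and has been invoked to explain the enhanced loading of a single tweezer [13]. Here one reference beam serves the whole array, and the shape of the array is matched to the diffraction of this beam. The proof of optimality uses methods of Fourier restriction theory [14–18].

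## II. Light Fields of Microoptical Elements

Outside the near field of its substrate, an optical element produces a superposition of propagating plane waves. We measure lengths in units of $1/k=\lambda/2\pi$ and write

$$
E(\mathbf r)=\int g(\mathbf n)\,e^{i\mathbf n\cdot\mathbf r}\,d\Omega,\qquad I=|E|^2,\qquad P=(2\pi)^2\|g\|^2, \tag{1}
$$

where $\mathbf n$ runs over the unit sphere and $\|g\|^2=\int|g|^2d\Omega$. For light that crosses a plane from one side, $P$ is the flux through this plane. In general it is the total incoming power.

The vector $g$ lists the polarization components of any finite number of mutually incoherent beams of wavelength $\lambda$. Eq. (1) thus covers lens arrays, holograms, metasurfaces, and lattices of any numerical aperture. Evanescent fields are excluded, and inside a resonator $P$ is the circulating power.

We write $X\lesssim Y$ if $X\le CY$ with a constant that is independent of the number of traps and of their intensity, but may depend on an exponent $\varepsilon$. We write $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

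## III. Trap Frequencies and Photon Scattering

Far from resonance the dipole potential is $U=-\alpha I$, and the rate of spontaneous scattering is proportional to $I$ [1,19]. We prescribe a vibrational frequency $\omega$ for atoms of mass $m$ and measure intensities in units of $m\omega^2/(|\alpha|k^2)$.

An *array of $N$ traps* is a set of $N$ minima $\mathbf r_j$ of $U$, at mutual distances of at least 1, at each of which all three vibrational frequencies are at least $\omega$. This implies

$$
|\partial_{\mathbf e}^2 I(\mathbf r_j)|\ge 1\quad\text{for every unit vector }\mathbf e. \tag{2}
$$

The array is *planar* if $|z_j|\le1$ for all $j$. The mean intensity $\bar I=N^{-1}\sum_jI(\mathbf r_j)$ determines the mean scattering rate at the trap centers. Let $P_2(N,S)$ and $P_3(N,S)$ be the infimum of the power over all planar arrays and over all arrays, respectively, with $\bar I\le S$.

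**Theorem.** *For either sign of $\alpha$ there are constants $N_0$ and $S_0$ such that, for $N\ge N_0$, $S\ge S_0$, and every $\varepsilon>0$,*

$$
P_2(N,S)\asymp\max\{N/S,\;N^{5/6}\}, \tag{3}
$$

$$
N^{-\varepsilon}\max\{N^{2/3}S^{-1/3},N^{5/8}\}\;\lesssim\;P_3(N,S)\;\lesssim\;\max\{N^{2/3}S^{-1/3},N^{5/8}\}. \tag{4}
$$

*The upper bounds are attained by traps whose depth is bounded below independently of $N$. In the plane they can be placed on a square grid of any fixed pitch $d\ge2\lambda$, with constants depending on $d$.*

Table I summarizes the consequences. The upper bounds are derived in section IV and the lower bounds in sections V and VI.

| Geometry | Earlier arrays | Optimum, bounded intensity | Optimum, any intensity |
|---|---|---|---|
| Planar | $N\propto P$ | $N\asymp P$ | $N\asymp P^{6/5}$ |
| Three-dimensional | $N\propto P^{3/2}$ | $N=P^{3/2+o(1)}$ | $N=P^{8/5+o(1)}$ |

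*Table I. Number of traps at fixed wavelength and fixed lowest vibrational frequency.*

## IV. Trap Arrays with a Reference Beam

The reference beam propagates along $\mathbf n_0=\hat{\mathbf x}$ with polarization $\mathbf c_0=\hat{\mathbf y}$. We take $\alpha>0$. For $\alpha<0$ one reverses the sign of the weak field.

Let $\Lambda$ be a planar or three-dimensional lattice with spacing at least 2. The microoptical element generates finitely many weak orders $l=1,2,\dots$ with directions $\mathbf n_l\neq\pm\hat{\mathbf x}$ and real amplitudes $\mathbf c_l\perp\mathbf n_l$. We require that

- $b_l=\hat{\mathbf y}\cdot\mathbf c_l>0$,
- the vectors $\mathbf q_l=\mathbf n_l-\hat{\mathbf x}$ span all three dimensions,
- $\mathbf q_l\cdot\mathbf R$ is a multiple of $2\pi$ for every $\mathbf R\in\Lambda$.

The interference pattern

$$
W(\mathbf r)=2\sum_{l\ge1} b_l\cos(\mathbf q_l\cdot\mathbf r) \tag{5}
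$$

then has a nondegenerate maximum at every site. We scale the $\mathbf c_l$ so that $-\nabla\nabla W(0)=2\sum b_l\,\mathbf q_l\mathbf q_l^{T}\ge4$.

For a planar square grid, the admissible directions are the diffraction orders of a microlens array of pitch $d$ under a suitably tilted illumination. For $d\ge2\lambda$ there is an order with $(n_x,n_y)=(t,0)$ and $|t|\le\lambda/2d$. Together with the two orders $(t,\pm\lambda/d)$, it already satisfies the spanning condition. Further orders can be added to narrow the foci.

In three dimensions, any directions with rational components of common denominator $s$ are compatible with a cubic lattice of pitch $s\lambda$. An example is given by $(4,\pm3,0)/5$ and $(4,0,\pm3)/5$. Sparse lattices of commensurate plane waves were studied by Betzig [6].

**Finite beams.** We choose unit vectors $\mathbf u,\mathbf v$ that complete $\mathbf n_l$ to an orthonormal basis, and replace each plane wave by the beam

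$$
F_l(\mathbf r)=\int_{|p_1|,|p_2|\le 1/2}(1-\mathbf n\mathbf n^{T})\,\mathbf c_l\,e^{i\mathbf n\cdot\mathbf r}\,d^2p,
$$

$$
\mathbf n=\frac{p_1}{w_1}\mathbf u+\frac{p_2}{w_2}\mathbf v+\sqrt{1-\frac{p_1^2}{w_1^2}-\frac{p_2^2}{w_2^2}}\;\mathbf n_l .
$$

This is an exact solution of Maxwell's equations with $|F_l|\le|\mathbf c_l|$. Since $d^2p=w_1w_2\,(\mathbf n\cdot\mathbf n_l)\,d\Omega$, its power is at most $(2\pi)^2w_1w_2|\mathbf c_l|^2$.

Let $w\le L\le w^2$. For the reference beam we take $w_1=w_2=w$. For the weak beams we take $\mathbf v\perp\hat{\mathbf x}$, $w_1=L$, and $w_2=w$. The total field and its power are

$$
E=A F_0+A^{-1}\sum_{l\ge1}F_l,\qquad P\lesssim A^2w^2+\frac{Lw}{A^2}. \tag{6}
$$

The interference term does not depend on $A$, so the two contributions to the power can be balanced.

**Trap properties.** Consider the box $|x|\le\eta L$, $|y|,|z|\le\eta w$, with a small constant $\eta$. In each beam $|\mathbf n-\mathbf n_l|\le2/w$, and inside the box

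$$
|(\mathbf n-\mathbf n_l)\cdot\mathbf r|\le\frac{|\mathbf u\cdot\mathbf r|}{2w_1}+\frac{|\mathbf v\cdot\mathbf r|}{2w_2}+\frac{|\mathbf n_l\cdot\mathbf r|}{2w^2}\le3\eta .
$$

Hence $F_l$ and its first two derivatives differ from those of $\mathbf c_le^{i\mathbf n_l\cdot\mathbf r}$ by $O(\eta+1/w)$. Moreover, $|F_0|^2$ contains only wave vectors of length at most $4/w$, so its derivatives are $O(1/w)$. In a unit ball inside the box around a site $\mathbf R$ we therefore have

$$
I(\mathbf r)=A^2|F_0(\mathbf R)|^2+W(\mathbf r-\mathbf R)+O\!\left(\eta+A^{-2}+A^2/w\right), \tag{7}
$$

with the same error bound for the first two derivatives.

Fix $\rho_0\le1/2$ so that $-\nabla\nabla W\ge2$ for $|\mathbf r|\le\rho_0$. Then $W(0)-W(\mathbf r)\ge\rho_0^2$ for $|\mathbf r|=\rho_0$. As soon as the error in Eq. (7) is below $\rho_0^2/4$, the intensity has a maximum within $\rho_0$ of each site, with $-\nabla\nabla I\ge1$ and depth at least $\rho_0^2/2$. For large $A$ the intensity there is at most $4A^2$.

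**Choice of parameters.** The box contains of the order of $Lw$ sites of a planar lattice and $Lw^2$ sites of a three-dimensional lattice. With a sufficiently large constant $C_1$, we obtain at least $N$ traps by choosing

$$
\begin{aligned}
\text{planar:}\quad &4A^2=\min\{S,N^{1/6}\}, && w=C_1N^{1/3}, && L=w^2,\\
\text{three-dimensional:}\quad &4A^2=\min\{S,N^{1/8}\}, && w=C_1(N/A^4)^{1/3}, && L=A^4w .
\end{aligned}
$$

In both cases $A^4\le w$, so that $L\le w^2$ and $A^2/w\le w^{-1/2}$. The error in Eq. (7) is thus small enough if $\eta$ is small and $S_0$, $N_0$ are large. Eq. (6) gives $P\lesssim N/A^2$ in the plane and $P\lesssim N^{2/3}A^{-2/3}$ in three dimensions. These are the upper bounds of the theorem.

At the optimum, the array extends over the Rayleigh range of the reference beam. In harmonic analysis this needle-shaped beam is known as the Knapp example.

## V. Power Limit for Planar Arrays

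We now consider an arbitrary field of the form (1). Let $V$ be the real vector that lists the real and imaginary parts of $E$ and $\nabla E$. It is again of the form (1), with a spectrum $G$ that satisfies $\|G\|^2=2\|g\|^2\asymp P$. We define

$$
Q_{ab}=\partial_aV\cdot\partial_bV,\qquad \sigma_j=1+I(\mathbf r_j).
$$

With $t=\mathbf e\cdot Q\mathbf e=|\partial_{\mathbf e}E|^2+|\nabla\partial_{\mathbf e}E|^2$ we have

$$
|\partial_{\mathbf e}^2I|\le2|\partial_{\mathbf e}E|^2+2|E|\,|\partial_{\mathbf e}^2E|\le 2t+2\sqrt{It}.
$$

For $t<1/(8\sigma_j)$ the right-hand side would be smaller than 1. Eq. (2) therefore requires

$$
\mathbf e\cdot Q(\mathbf r_j)\,\mathbf e\ge\frac1{8\sigma_j}\quad\text{for every unit vector }\mathbf e. \tag{8}
$$

We combine this with three bounds on the field at the traps:

$$
\sum_j|\partial_zV(\mathbf r_j)|^2\lesssim P\quad\text{(planar arrays)}, \tag{9}
$$

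$$
\sum_jI(\mathbf r_j)\lesssim N^{1/3}P\quad\text{(planar arrays)}, \tag{10}
$$

$$
\sum_jI(\mathbf r_j)\lesssim N^{1/2}P\quad\text{(all arrays)}. \tag{11}
$$

Eqs. (10) and (11) are discrete forms of known restriction estimates [14,15]. We derive them by the method of Tomas.

For points in $D=2$ or $3$ dimensions with a bounded number in any unit ball, and for arbitrary coefficients $a_j$,

$$
\int_{|\boldsymbol\kappa|\le2}\Big|\sum_ja_je^{i\boldsymbol\kappa\cdot\mathbf r_j}\Big|^2d^D\kappa\lesssim\sum_{j,j'}|a_ja_{j'}|\,e^{-|\mathbf r_j-\mathbf r_{j'}|^2/4}\lesssim\sum_j|a_j|^2. \tag{12}
$$

The first step follows by inserting the weight $e^{4-\kappa^2}$ and integrating over all $\boldsymbol\kappa$.

For planar arrays we may replace the points by their projections onto $z=0$, which have the required bounded density. To return to $|z_j|\le1$, one expands $e^{in_zz_j}$ in its Taylor series. Each term multiplies the spectrum by a power of $n_z$, which does not increase its norm, and the coefficients are summable.

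By duality, Eq. (9) follows from $\int n_z^2|\sum a_je^{i\mathbf n\cdot\mathbf r_j}|^2d\Omega\lesssim\sum|a_j|^2$. This is a consequence of Eq. (12), since $d\Omega=d^2\kappa/|n_z|$ on each hemisphere.

For Eqs. (10) and (11), duality requires a bound on the norm of the matrix

$$
\int e^{i\mathbf n\cdot(\mathbf r_j-\mathbf r_{j'})}d\Omega=4\pi\frac{\sin r}{r},\qquad r=|\mathbf r_j-\mathbf r_{j'}| .
$$

Let $\chi$ be the Fourier transform of the uniform probability density on a $D$-dimensional ball of radius $1/R\le1$, so that $|1-\chi(r)|\le r/R$. We split each matrix element with the factors $1-\chi$ and $\chi$.

The first part has elements of size at most $4\pi/R$, and hence norm at most $4\pi N/R$.

The quadratic form of the second part is the integral in Eq. (12) with a weight. This weight is the solid angle of the directions whose projection onto the $D$ dimensions lies within $1/R$ of $\boldsymbol\kappa$, divided by the volume of the ball. For $D=3$ the solid angle is $\lesssim R^{-2}$. For $D=2$ it is twice the integral of $(1-\kappa^2)^{-1/2}$ over the part of a disk of radius $1/R$ with $\kappa<1$, which is $\lesssim R^{-3/2}$.

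The norm of the matrix is therefore $\lesssim N/R+R$ for $D=3$ and $\lesssim N/R+R^{1/2}$ for $D=2$. The choices $R=N^{1/2}$ and $R=N^{2/3}$ give Eqs. (11) and (10).

Eq. (8) with $\mathbf e=\hat{\mathbf z}$, Eq. (9), and the convexity of $1/\sigma$ now yield the first of the following inequalities. The second is Eq. (10):

$$
P\gtrsim\frac{N}{1+\bar I},\qquad P\gtrsim N^{2/3}\bar I. \tag{13}
$$

The first gives $P\gtrsim N/S$. It also gives $P\gtrsim N^{5/6}$ if $\bar I\le N^{1/6}$, and otherwise the second does. This proves Eq. (3).

Only the curvature normal to the plane has been used. The same limit therefore holds for waveguides lying in a plane, with $N$ replaced by their total length.

## VI. Power Limit for Three-Dimensional Arrays

In three dimensions all curvatures matter. The wave equation $\nabla^2E=-E$ gives $\operatorname{tr}Q\ge I/3$. Together with Eq. (8), this shows that the largest eigenvalue of $Q(\mathbf r_j)$ is at least $\max\{I/9,\,1/(8\sigma_j)\}\ge\sigma_j/32$. Hence

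$$
\det Q(\mathbf r_j)\ge2^{-11}/\sigma_j. \tag{14}
$$

We introduce the tensor

$$
J=\sum_\pi\operatorname{sgn}(\pi)\;\partial_{\pi(1)}V\otimes\partial_{\pi(2)}V\otimes\partial_{\pi(3)}V,
$$

where $\pi$ runs over the permutations of the three coordinates. The Cauchy–Binet formula gives $|J|^2=6\det Q$. We show below that, for every $\varepsilon>0$,

$$
\sum_j|J(\mathbf r_j)|\lesssim N^{\varepsilon}\|G\|^3. \tag{15}
$$

Eqs. (14) and (15), the convexity of $\sigma^{-1/2}$, and Eq. (11) then yield

$$
P\gtrsim N^{2/3-\varepsilon}(1+\bar I)^{-1/3},\qquad P\gtrsim N^{1/2}\bar I. \tag{16}
$$

Using the first inequality for $\bar I\le N^{1/8}$ and the second otherwise, we find $P\gtrsim N^{5/8-\varepsilon}$. This proves Eq. (4).

Eq. (15) is a weighted form of the trilinear restriction estimate of Bennett, Carbery, and Tao [16]. Ramos obtained the sharp dependence of that estimate on the beam directions for the paraboloid [17]. Since we need it on the sphere and for arbitrary directions, we give a complete derivation in four steps. The first adapts the proofs of Bejenaru and Guth [18]. Throughout, $0<\varepsilon<1$, and $V$ may be complex.

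**1. Three nearly orthogonal waves.** Let $1/\delta\ge10$ be an integer, and let $\phi_1,\phi_2,\phi_3$ be real functions on the plane with Lipschitz constant $2\delta$. For vector-valued $f_i$ supported in $|\xi|\le b$, put

$$
u_i(\mathbf y)=\int f_i(\xi)\,e^{i[\xi\cdot y^{(i)}+y_i\phi_i(\xi)]}\,d^2\xi,
$$

where $y^{(i)}$ denotes the two coordinates other than $y_i$. Let $B(\rho,b)$ be the best constant in

$$
\int|u_1||u_2||u_3|\,d^3y\le B(\rho,b)\prod_i\|f_i\|
$$

for axis-parallel cubes of side $\rho$. The Cauchy–Schwarz inequality gives $B(1,b)\le\pi^{3/2}b^3$. We claim that

$$
B(\rho/\delta,b)\le C_0\,B(\rho,b+1/\rho) \tag{17}
$$

with an absolute constant $C_0$.

After a translation, a cube of side $\rho/\delta$ consists of subcubes of side $\rho$ centered at $\rho\gamma$, with $\gamma\in\{0,\dots,\delta^{-1}-1\}^3$. For one of the waves, write $t=y_i$ and $s=y^{(i)}$. Then $\partial_tu=i\Phi u$, where $\Phi$ multiplies the Fourier transform in $s$ by $\phi(\xi)$. For $\beta\in\mathbb Z^2$ define

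$$
\psi_\beta(s)=\frac1\pi\int_{|p|\le1}e^{ip\cdot(s/\rho-\beta)}\,d^2p .
$$

This function exceeds $1/2$ on the square of side $\rho$ centered at $\rho\beta$. Duhamel's formula gives

$$
\psi_\beta u(t)=e^{it\Phi}\psi_\beta u(0)+i\int_0^te^{i(t-t')\Phi}[\psi_\beta,\Phi]\,u(t')\,dt' .
$$

This is a superposition of waves of the original type with spectra in $|\xi|\le b+1/\rho$. The integral over the subcube $\gamma$ is therefore at most a constant times $B(\rho,b+1/\rho)\prod_ih_i(\gamma^{(i)})$, where

$$
h(\beta)=\|\psi_\beta u(0)\|+\int_{|t'|\le\rho/\delta}\big\|[\psi_\beta,\Phi]u(t')\big\|\,dt'
$$

and the norms are $L^2$ norms in $s$. The Fourier transform of the commutator term is

$$
\frac1\pi\int_{|p|\le1}e^{-ip\cdot\beta}\,[\phi(\xi-p/\rho)-\phi(\xi)]\,\hat u(\xi-p/\rho)\,d^2p .
$$

Parseval's identity in $\beta$ shows that $\sum_\beta\|[\psi_\beta,\Phi]u\|^2\le C(\delta/\rho)^2\|u\|^2$, and likewise $\sum_\beta\|\psi_\beta u\|^2\le C\|u\|^2$. Since $\|u(t)\|$ is conserved, Minkowski's inequality gives $\sum_\beta h(\beta)^2\le C\|f\|^2$, with $C$ absolute. The Loomis–Whitney inequality

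$$
\sum_\gamma h_1(\gamma_2,\gamma_3)\,h_2(\gamma_1,\gamma_3)\,h_3(\gamma_1,\gamma_2)\le\prod_i\Big(\sum_\beta h_i(\beta)^2\Big)^{1/2}
$$

now proves Eq. (17).

Iteration gives $B(\delta^{-n},3)\le C_0^nB(1,5)$. We fix $\delta$ so small that $C_0\le\delta^{-\varepsilon}$ and obtain

$$
B(\rho,3)\lesssim\rho^\varepsilon\qquad(\rho\ge1). \tag{18}
$$

**2. Three waves in arbitrary directions.** Let $M$ be a real matrix with columns $\mathbf m_i$, norm $\|M\|\le3$, and $\nu=|\det M|>0$. With the standard basis vectors $\mathbf e_i$ we define the sets of directions

$$
\tau_i(M)=\{\mathbf n:\ |M^{-1}\mathbf n-\mathbf e_i|\le\delta\}.
$$

If the waves $V_i$ have spectra $G_i$ supported in $\tau_i(M)$, then for $R\ge1$

$$
\int_{|\mathbf r|\le R}|V_1||V_2||V_3|\,d^3r\lesssim R^\varepsilon\nu^{-1/2-\varepsilon}\prod_i\|G_i\|. \tag{19}
$$

To see this, substitute $\mathbf r=M\mathbf y$ and $\zeta=M^T\mathbf n$. For $\mathbf n,\mathbf n'\in\tau_i$, the identity $(\mathbf n+\mathbf n')\cdot(\mathbf n-\mathbf n')=0$ says that $\zeta-\zeta'$ is orthogonal to $M^{-1}(\mathbf n+\mathbf n')/2$. This vector lies within $\delta$ of $\mathbf e_i$, so that $|\zeta_i-\zeta_i'|\le\delta|\zeta-\zeta'|$.

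Thus $\zeta_i$ is a function of $\xi=\zeta^{(i)}$ with Lipschitz constant $2\delta$, and it extends to the whole plane with the same constant. The area element is $d^2\xi=\nu\,|(M^{-1}\mathbf n)_i|\,d\Omega$. Hence $V_i$ has the form of step 1, with $b=3$ and $\|f_i\|\lesssim\nu^{-1/2}\|G_i\|$. Finally, $d^3r=\nu\,d^3y$ and $\|M^{-1}\|\le9/\nu$, so Eq. (18) gives Eq. (19).

**3. Summation over directions.** In terms of the spectrum,

$$
J(\mathbf r)=-i\iiint\det K\;\bigotimes_{i=1}^3G(\mathbf n_i)\,e^{i\mathbf n_i\cdot\mathbf r}\,d\Omega_i,\qquad K=(\mathbf n_1,\mathbf n_2,\mathbf n_3).
$$

The measure $d\mu=d^9M/\nu^3$ on invertible matrices is invariant under $M\to KM$. Consequently, the measure of the set of $M$ with $\mathbf n_i\in\tau_i(M)$ for $i=1,2,3$ is the same positive constant for every invertible $K$. We use this to write $J$ as an integral over $M$.

For the contributing matrices, $K=MX$ with $\|X-1\|\le\sqrt3\,\delta$. Therefore $\|M\|\le3$ and $|\det K|\asymp\nu$. Furthermore,

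$$
\det K=\det M\sum_\pi\operatorname{sgn}(\pi)\prod_i(M^{-1}\mathbf n_i)_{\pi(i)} .
$$

Each $M$ thus contributes $\det M$ times six products of three waves, whose spectra are supported in $\tau_i(M)$ and bounded by $2|G|$.

The matrices with $\nu<R^{-3}$ contribute at most $CR^{-3}\|G\|^3$ to $|J(\mathbf r)|$. To the others we apply Eq. (19) and $\nu^{-2\varepsilon}\le R^{6\varepsilon}$. If $N_i$ denotes the norm of $G$ on $\tau_i(M)$, we obtain

$$
\int_{|\mathbf r|\le R}|J|\,d^3r\lesssim\|G\|^3+R^{7\varepsilon}\,Y,\qquad Y=\int_{\|M\|\le3}\nu^{1/2+\varepsilon}N_1N_2N_3\,d\mu. \tag{20}
$$

It remains to show that $Y\lesssim\|G\|^3$. By symmetry we may restrict the integral to matrices for which $c=|\mathbf m_1\times\mathbf m_2|$ is the largest of the three cross products. The Cauchy–Schwarz inequality then gives

$$
Y^2\lesssim\int\nu^{1+\varepsilon}N_3^2\,d\mu\;\int\nu^{\varepsilon}N_1^2N_2^2\,d\mu. \tag{21}
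$$

In the first factor we write out $N_3^2$ as an integral over $\mathbf n_3$, fix $\mathbf n_3$, and put $K'=(\mathbf m_1,\mathbf m_2,\mathbf n_3)$. Again $K'=MX$ with $X$ close to the identity. Hence $\nu\asymp|\det K'|$, and $\mathbf m_3$ lies in the image under $K'$ of a ball of radius 2, whose volume is $\asymp\nu$. Integrating over $\mathbf m_3$ leaves

$$
\int_{|\mathbf m_1|,|\mathbf m_2|\le3}|\det K'|^{\varepsilon-1}d^3m_1\,d^3m_2\lesssim\int_{|\mathbf m_1|\le3}|\mathbf m_1\times\mathbf n_3|^{\varepsilon-1}d^3m_1\lesssim1 .
$$

The first factor is therefore $\lesssim\|G\|^2$.

In the second factor we fix $\mathbf n_1,\mathbf n_2$ and put $K''=(\mathbf n_1,\mathbf n_2,\mathbf m_3)$ and $\theta=|\mathbf n_1\times\mathbf n_2|$. In the same way, integrating over $\mathbf m_1$ and $\mathbf m_2$ leaves $\int|\det K''|^{\varepsilon-1}d^3m_3$.

To find the range of $\mathbf m_3$, we use $M\mathbf a\times M\mathbf b=(\operatorname{cof}M)(\mathbf a\times\mathbf b)$. The columns of the cofactor matrix are the three cross products, so its norm is at most $\sqrt3\,c$. It follows that

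$$
\theta\ge[1-\sqrt3(2\delta+\delta^2)]\,c\ge c/2,\qquad|\mathbf n_1\times\mathbf m_3|\le\sqrt3(1+\delta)\,c\le4\theta .
$$

Choose coordinates $(t_1,t_2,t_3)$ for $\mathbf m_3$, with the first axis along $\mathbf n_1$ and the third along $\mathbf n_1\times\mathbf n_2$. Then $|t_1|\le3$, $|t_2|,|t_3|\le4\theta$, and $|\det K''|=\theta|t_3|$. The integral is $\lesssim\theta^{2\varepsilon}\le1$, so the second factor is $\lesssim\|G\|^4$. Altogether,

$$
\int_{|\mathbf r|\le R}|J|\,d^3r\lesssim R^{7\varepsilon}\|G\|^3. \tag{22}
$$

**4. Summation over traps.** The wave vectors of $J$ have length at most 3. Hence $J$ equals its convolution with a fixed function that decays faster than any power. For points at mutual distance at least 1 in a ball of radius $R$, this gives

$$
\sum_j|J(\mathbf r_j)|\lesssim\|G\|^3+\int|J|\,d^3r\lesssim R^{7\varepsilon}\|G\|^3, \tag{23}
$$

where the integral extends over the concentric ball of radius $2R$. Outside this ball we have used $|J|\lesssim\|G\|^3$ and the decay of the convolution kernel.

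To remove the dependence on the size of the array, we link traps at distance at most $N^2$. The resulting clusters have diameter at most $N^3$. Let $T$ map $G$ to the list of gradients $\nabla V(\mathbf r_j)$. Let $T_0$ be the corresponding map in which each cluster $\mathcal C$ has its own independent spectrum $G_{\mathcal C}$.

The matrix elements of $TT^*$ are second derivatives of $4\pi\sin r/r$ and hence $O(1/r)$. The matrix $T_0T_0^*$ retains exactly the elements within clusters. Therefore $TT^*\le T_0T_0^*+C/N$.

If two operators satisfy $TT^*\le HH^*$, then $T=HZ$ with $\|Z\|\le1$ [20]. Applied to $H=(T_0,\sqrt{C/N})$, this gives, for $\mathbf r_j\in\mathcal C$,

$$
\nabla V(\mathbf r_j)=\nabla V_{\mathcal C}(\mathbf r_j)+\sqrt{C/N}\;v_j,\qquad\sum_{\mathcal C}\|G_{\mathcal C}\|^2+\sum_j|v_j|^2\le\|G\|^2 .
$$

Replacing $V$ by $V_{\mathcal C}$ changes $\sum_j|J(\mathbf r_j)|$ by at most a constant times $N^{-1/2}\|G\|^2\sum_j|v_j|\le\|G\|^3$. We apply Eq. (23) with $R=N^3$ to each cluster and use $\sum\|G_{\mathcal C}\|^3\le\|G\|^3$. The result is Eq. (15) with $21\varepsilon$ in place of $\varepsilon$. Since $\varepsilon$ is arbitrary, the proof of the theorem is complete.

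## VII. Experimental Considerations

The theorem concerns large arrays, and its constants are not optimized. To indicate the gain at finite $N$, we add a paraxial estimate for a planar microlens array. It neglects the overlap of neighboring foci and is not part of the proof. In this section we return to physical units.

A lenslet of numerical aperture $\mathrm{NA}$ produces the peak intensity $a^2$ with the power $a^2\lambda^2/(\pi\,\mathrm{NA}^2)$. On its own it forms a trap of depth $I_d=a^2$, expressed as an intensity, whose weakest curvature is $I_dk^2\mathrm{NA}^4/24$.

With an in-plane reference wave of amplitude $A$, the interference term has the depth $I_d=2Aa$. Its curvature matrix is $I_dk^2\langle\mathbf q\mathbf q^T\rangle$, averaged over the pupil. To leading order the eigenvalues of $\langle\mathbf q\mathbf q^T\rangle$ are $2$, $\mathrm{NA}^2/4$, and $\mathrm{NA}^2/8$. At equal depth, the weakest curvature is thus larger by the factor $3/\mathrm{NA}^2$.

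We use a Gaussian reference beam of waist $w_0$ and peak amplitude $A_0$, and place the sites in the strip $|x|\le\pi w_0^2/\lambda$, $|y|\le w_0/\sqrt2$. There $A^2\ge0.3A_0^2$, and the number of sites is $N=2\sqrt2\,\pi w_0^3/(\lambda d^2)$. If each focus is adjusted to the depth $I_d$,

$$
P\le\frac{\pi w_0^2A_0^2}{2}+\frac{N\lambda^2}{\pi\,\mathrm{NA}^2}\,\frac{I_d^2}{1.2A_0^2}.
$$

Minimizing over $A_0$ reduces the power, relative to the plain microlens array, by the factor

$$
\mathcal G=\frac{\sqrt{0.6N}\,\lambda}{\pi\,\mathrm{NA}\,w_0}\propto N^{1/6}.
$$

The minimum lies at $A_0^2=\mathcal G I_d/0.6$. Table II lists the resulting values.

| $N$ | Strip | Equal depth: power | Equal depth: scattering | Equal lowest frequency: power | Equal lowest frequency: scattering |
|---|---|---|---|---|---|
| $10^4$ | 3.1 mm × 29 µm | 1/2.0 | 4.4 | 1/24 | 0.4 |
| $10^5$ | 15 mm × 62 µm | 1/3.0 | 6.0 | 1/35 | 0.5 |
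| $10^6$ | 67 mm × 133 µm | 1/4.3 | 8.3 | 1/52 | 0.7 |

*Table II. Estimated power and scattering rate at the brightest site, relative to a plain microlens array, for $\lambda=830$ nm, $\mathrm{NA}=0.5$, and $d=3$ µm. In the last two columns the traps are 12 times shallower than the plain ones.*

The reference beam has to clear the substrate, which calls for a reimaged focal plane [7] or an element with a long working distance [3]. Its phase must be stable with respect to the foci, as in an optical lattice. It also adds a light shift that varies slowly across the array. The pattern (5) has subsidiary maxima, so the intended wells have to be loaded selectively, for example with a movable tweezer.

The additional scattering at large $N$ cannot be avoided. By Eqs. (13) and (16), any improvement on the earlier exponents requires an intensity that grows with $N$. For a red-detuned two-level atom, a smaller detuning also trades power against scattering in inverse proportion, so it can provide the same saving in a plane. The reference beam is therefore most useful when the wavelength is fixed, for instance by a magic condition or by the available high-power lasers.

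## VIII. Conclusion

In this paper we have determined the optimal exponents for the number of dipole traps that light of a given wavelength and power can support.

– **Planar arrays:** A microlens array combined with one in-plane reference beam needs a power of order $N^{5/6}$ instead of $N$. This is optimal up to a constant factor.

– **Three-dimensional arrays:** The same principle lowers the power from $N^{2/3}$ to $N^{5/8}$. This is optimal up to a factor that grows more slowly than any power of $N$.

– **Photon scattering:** Eqs. (3) and (4) give the required power for every admissible intensity above a fixed threshold. They show that the exponents of microlens arrays [1] and Talbot lattices [7] are the best possible at bounded intensity.

The optimal constants, their dependence on the pitch, and the removal of the factor $N^{-\varepsilon}$ in Eq. (4) remain to be investigated.
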